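\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}{Definition}[section]
\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\title{\bf Blow-up in the obstacle problem \\ for the parabolic biharmonic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every sufficiently large dimension we construct a solution of the obstacle problem for the parabolic biharmonic equation which becomes unbounded in finite time. The domain is a ball, the obstacle is constant and the initial datum is smooth. Hence the $W^{2,\infty}$ estimate, proved by Novaga and Okabe for $N\le 3$ and expected for all $N$, is false in general. We also prove an interior version of it for $N\le 7$.
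\end{abstract}

\section{Introduction}

This paper is concerned with the question whether solutions of the obstacle problem for the parabolic biharmonic equation have bounded second derivatives in every dimension.

For the stationary problem the answer is affirmative in the interior, by the work of Frehse \cite{F} and of Caffarelli and Friedman \cite{CF}; see \cite{DH} for a survey. The parabolic problem was first studied by Novaga and Okabe \cite{NO}. Later papers deal with two obstacles \cite{NO2}, again for $N\le3$, with thin obstacles \cite{H}, and with elastic curves \cite{Mu,Y}. We know of no proof or disproof of the $W^{2,\infty}$ estimate for any $N\ge4$.

Let $\Omega\subset\R^N$ be a bounded domain of class $C^2$, and assume that
\begin{equation}\label{data}
f\in C^2(\overline\Omega),\quad f<0 \text{ on } \pd\Omega,\qquad u_0\in H^2_0(\Omega),\quad u_0\ge f .
\end{equation}
The problem reads
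\begin{equation}\label{P}\tag{P}
\begin{cases}
u\ge f,\quad u_t+\Delta^2u\ge0,\quad (u-f)(u_t+\Delta^2u)=0 & \text{in } \Omega\times\R_+,\\
u=|\nabla u|=0 & \text{on } \pd\Omega\times\R_+,\\
u(\cdot,0)=u_0 & \text{in } \Omega .
\end{cases}
\end{equation}

\begin{dfn}
A weak solution of \eqref{P} is a function $u\ge f$ with $u(0)=u_0$ which, for every $T>0$, belongs to $L^2(0,T;H^2_0(\Omega))\cap H^1(0,T;L^2(\Omega))$ and satisfies
\[
\int_0^T\!\!\int_\Omega \big[u_t(w-u)+\Delta u\,\Delta(w-u)\big]\,dx\,dt\ge0
\]
for all $w\ge f$ in this space with $w(0)=u_0$.
\end{dfn}

By \cite[Theorem 1.1]{NO} there is exactly one weak solution, and for $N\le3$ it is H\"older continuous and lies in $L^2(0,T;W^{2,\infty}(\Omega))$. It is suggested there that the last property should hold for all $N$. Our main result shows that it fails, even in the interior and for the most regular data.

\begin{thm}\label{main}
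There is $N_0$ with the following property. Let $N\ge N_0$, $\Omega=B_1$ and $f\equiv-1$. Then there are a radial function $u_0\in C^\infty_c(\Omega)$ with $u_0>f$, and numbers $T_*,\gamma_*>0$, such that the weak solution of \eqref{P} satisfies
\begin{enumerate}
\item[{\rm (i)}] $\limsup_{x\to0}|x|^{\gamma_*} u(x,T_*)=+\infty${\rm ;}
\item[{\rm (ii)}] $u\notin L^2(T_*-\eta,T_*;W^{2,\infty}(B_\eta))$ for every small $\eta>0$.
\end{enumerate}
\end{thm}

Thus the restriction on the dimension in \cite{NO} cannot be removed. In the interior it can be relaxed.

\begin{thm}\label{low}
Let $4\le N\le7$ and assume \eqref{data}. Then $t^{1/2}u\in L^2(0,T;W^{2,\infty}(\Omega'))$ for all $T>0$ and $\Omega'\Subset\Omega$. If moreover $u_0\in H^4(\Omega)$, then $u\in L^2(0,T;W^{2,\infty}(\Omega'))$.
\end{thm}

Our argument gives no explicit value of $N_0$, and the dimensions $8\le N<N_0$ remain open.

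The mechanism behind Theorem \ref{main} is the following. For large $N$, slowly varying radial solutions of $u_t+\Delta^2u=0$ obey approximately a backward heat equation in the variable $|x|^2$, so they can reach the obstacle along a sphere. The reaction of the obstacle then emits a wave, which is amplified on its way to the origin. This wave makes the solution reach the obstacle along a sphere about $\sqrt N$ times smaller, and at that moment the solution is higher at the origin than it was before. We show that this repeats forever.

We use the positivity of $\Delta^2$ with respect to power weights, an idea due to Maz'ya \cite{Ma}. The proof of Theorem \ref{low} combines the smoothing property of gradient flows \cite{B} with the potential theoretic argument of \cite{CF}, which is also the basis of \cite{NO}.

The plan of the paper is as follows. Section 2 contains estimates which are uniform in the dimension. In Section 3 we prove that the emitted wave does not vanish. In Section 4 we carry out the iteration and prove both theorems.

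\subsection{Notation}

Problem \eqref{P} is the gradient flow of a convex functional, see \cite{B,NO}. For a.e.\ $t$, $\mu_t=u_t+\Delta^2u\in H^{-2}(\Omega)$ is a nonnegative measure, and $\langle\mu_t,\chi(u-f)\rangle=0$ for $\chi\in C_c^\infty(\Omega)$. Hence difference quotients in time satisfy
\begin{equation}\label{mono}
\langle D_\tau\mu,\chi D_\tau u\rangle\le0\qquad\text{if } \chi\ge0,
\end{equation}
and the variational inequality gives the same for $\chi\equiv1$. Together with $\iint u_t^2\le\frac12\|\Delta u_0\|_2^2$ and $\|D_\tau u(0)\|_2\le\|\Delta^2u_0\|_2$, this yields
\begin{equation}\label{ut}
\int_0^\infty t\|\Delta u_t\|_2^2\,dt\le\|\Delta u_0\|_2^2,\qquad
\int_0^\infty\|\Delta u_t\|_2^2\,dt\le\|\Delta^2u_0\|_2^2 ,
\end{equation}
the latter for $u_0\in H^4$. Since $\tau\mapsto\langle\mu_t,\chi u(\tau)\rangle$ is minimal at $\tau=t$, we also have
\begin{equation}\label{orth}
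\langle\mu_t,\chi u_t\rangle=0\qquad\text{for a.e. } t.
\end{equation}

Except in the proof of Theorem \ref{low}, $N$ is large, $\Omega$ is a ball, $f\equiv-1$, and all functions are radial. We put $U=u+1\ge0$ and change the unit of time, so that
\[
\mL U=\mu,\qquad \mL=\pd_t+\mA,\qquad \mA=N^{-4}\Delta^2 .
\]
The rescalings $M^{-1}U(\ell x,t_0+\ell^4t)$, with $M,\ell>0$, satisfy the same local conditions as $U$. Constants $c,C>0$ do not depend on $N$. We use the variables
\[
r=|x|,\qquad z=N\log r,\qquad s=r^2,\qquad \theta=4t/N^2 ,
\]
in which
\begin{equation}\label{vars}
\mA=r^{-4}\pd_z\big(\pd_z-\tfrac2N\big)\big(\pd_z+1-\tfrac2N\big)\big(\pd_z+1-\tfrac4N\big),\qquad
\tfrac{N^2}4\mL=\pd_\theta+\big(\pd_s+\tfrac{2s}N\pd_s^2\big)^2 .
\end{equation}
We set $P(\xi)=\xi^2(\xi+1)^2$, and write $d\mu=d\mu_t\,dt$ for the measure $\mL U\,dz\,dt$. Note that $dx/|B_1|=e^zdz$ on radial functions. For a function $m=m(r)$ we let
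\[
\phi_m=N\int_1^r\big(m(r')-\tfrac12\big)\frac{dr'}{r'},\qquad \|v\|_m^2=\int_\R v^2e^{-2\phi_m}dz .
\]
If $m$ is constant, then $\phi_m=(m-\frac12)z$. We write $\|\cdot\|_\pm$ when $m=\pm0.35$.

\begin{dfn}{\bf (Splitting)}
A pair $(h,v)$ is a splitting of $U$ in $B_R\times I$ if $\mu=0$ near $\pd B_R\times I$, the function $v\in L^2(I;H^2(\R^N))$ solves $\mL v=1_{B_R}\mu$ in $\R^N\times I$, and $h=U-v$ in $B_R\times I$. In particular $\mL h=0$, so that $h$ is smooth.
\end{dfn}

Finally we fix some numbers. The equation $\log(\beta^2+\beta)=\frac32(\beta-1)$ has a root $\beta\in(2.398,2.4)$. Define $p$, with $\im p>0$, by $\re p=(1+\beta)/2$ and $|p|^2=\beta^2+\beta$, and put
\begin{gather*}
q=p-1,\quad \kappa=\beta^2(1+\beta),\quad \lambda=\kappa q,\quad \Lambda=\re\lambda,\\
\alpha=\arg p,\quad m_0=\tfrac12\re p,\quad T_0=\frac N{4\kappa}.
\end{gather*}
Then $p^2q=-\kappa$, $|q|=\beta$ and $\lambda=-P(q)$. Moreover
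\begin{equation}\label{num}
0.699<\re q<0.7,\quad 19.53<\kappa<19.584,\quad \Lambda>13.65,\quad -\tfrac13<\cos2\alpha<0 .
\end{equation}
In particular $\pi/4<\alpha<\pi/3$.

\section{Estimates for radial solutions}

We begin with a weighted energy inequality. Let $-\omega(m)$ be the minimum over $\xi\in\R$ of
\[
\re P(m-\tfrac12+i\xi)=\xi^4-2(3m^2-\tfrac14)\xi^2+(m^2-\tfrac14)^2 .
\]
Then $\omega(m)\le8m^4-m^2$ for all $m$, and $\omega<0$ on $[-0.35,0.35]$.

\begin{lem}\label{energy}
Let $m$ be smooth, constant near $\infty$, and equal to $\pm0.35$ near $0$. Let $\gamma\ge0$ satisfy $\omega(m(r))<\gamma\min\{r,1\}^4$ for all $r\ge0$. Let $(h,v)$ be a splitting, let $w$ be smooth, with compact support in $x$ and $h+w\ge0$, and put $V=v-w$. If $\|V\|_m$ is finite at the initial time and $N$ is large, then
\[
\frac12\frac d{dt}\|V\|_m^2+c\sum_{j\le2}\|r^{-2}\pd_z^jV\|_m^2+\int_{B_R}(h+w)e^{-2\phi_m}d\mu_t
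\le\gamma\|V\|_m^2+\|V\|_m\|\mL w\|_m .
\]
\end{lem}

\begin{proof}
We test $\mL V=1_{B_R}\mu-\mL w$ with $Ve^{-2\phi_m}$. Since $U\mu=0$, the measure produces the third term on the left. With $y=r^{-2}e^{-\phi_m}V$, formula \eqref{vars} gives
\[
\int V\mA V\,e^{-2\phi_m}dz=\int y\,P(\pd_z+m-\tfrac12)y\,dz+O(N^{-1})\|y\|_{H^2(\R)}^2 .
\]
By assumption $\re P(m-\frac12+i\xi)+\gamma\min\{r,1\}^4\ge c(1+\xi^4)$, and the $z$-derivatives of the coefficients are $O(N^{-1})$. We freeze the coefficients by a partition of unity on intervals of length $\sqrt N$. This causes an error $o(1)\|y\|_{H^2}^2$, and Plancherel's theorem gives the inequality.

The weight with respect to $dx$ is a multiple of $r^{-2mN}$ near $0$ and near $\infty$. If it is unbounded at one end, we first let $m$ pass monotonically to $0$ on a far away dyadic interval at that end. The hypothesis holds uniformly for these weights, and we conclude by monotone convergence.
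\end{proof}

\begin{lem}\label{local}
Let $Q'\Subset Q$ be rectangles of fixed size in the $(z,t)$ plane, contained in $\{1/6<r<2\}$ and in the domain of $U$. Then
\[
\|U\|_{C^{1/2}(Q')}+\|U_t\|_{L^2_tH^2_z(Q')}\le C\|U\|_{L^2_tH^2_z(Q)} .
\]
\end{lem}

\begin{proof}
In $Q$ the operator $\mA$ is uniformly elliptic in $z$, with uniformly smooth coefficients. Let $Q_\rho$, $0\le\rho\le1$, increase linearly from $Q'$ to $Q$. Put $X_\rho=\|U_t\|_{L^2(Q_\rho)}$ and $Y_\rho=\|U_t\|_{L^2H^2(Q_\rho)}$, which are finite for $\rho<1$ by \eqref{ut}. For $\rho<\rho'$, the Caccioppoli argument applied to \eqref{mono} gives $Y_\rho\le C(\rho'-\rho)^{-2}X_{\rho'}$. On the other hand \eqref{orth} gives $X_\rho^2\le C(\rho'-\rho)^{-2}Y_{\rho'}\|U\|_{L^2H^2(Q)}$. Young's inequality and the usual iteration in $\rho$ bound $Y_0$. The H\"older bound follows from Sobolev's embedding in each variable.
\end{proof}

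We turn to the linear equation. The Gaussian integral gives, for any $\zeta_0>0$, the classical formula
\begin{equation}\label{subord}
e^{-t\mA}=\frac N{i\sqrt{4\pi t}}\int_{\re\zeta=\zeta_0}e^{N^2\zeta^2/4t}\,e^{\zeta\Delta/N}d\zeta .
\end{equation}
The kernel of $e^{\zeta\Delta/N}$ has $L^1$ norm $(|\zeta|/\re\zeta)^{N/2}$. Taking $\zeta_0=2\sqrt{t/N}$, and letting derivatives act on a factor $e^{\zeta_0\Delta/4N}$, we obtain
\begin{equation}\label{Linf}
\|D^je^{-t\mA}g\|_\infty\le C_j^N\,t^{-j/4}\|g\|_\infty .
\end{equation}
Let $F$ be the radial kernel, that is, $e^{-t\mA}g(r)=\int F(r,z',t)g(z')\,dz'$. We write $r'=e^{z'/N}$.

\begin{lem}\label{kernel}
If $r'\ge3/4$, $r\le1/5$ and $t>0$, then
\begin{equation}\label{Fbound}
|F(r,z',t)|\le CN^{-1/2}r'^2\exp\big(-z'\re q+\Lambda(t-T_0)-cNr^2/r'^2\big).
\end{equation}
The function $F$ is entire in $S=Nr^2$, and \eqref{Fbound} without the last term in the exponent holds for complex $S$ in any bounded set. Moreover, let $T_1=T_0+\frac5{2\Lambda}\log N$. There are complex numbers $b_N$, with $|b_N|$ tending to a positive limit, such that locally uniformly in $(S,z',\tau)$
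\begin{equation}\label{Flim}
N^{-2}F\big(\sqrt{S/N},z',T_1+\tau\big)=\re\big(b_Ne^{\lambda\tau-qz'+pqS/2}\big)+o(1).
\end{equation}
\end{lem}

\begin{proof}
Since $\pi/4<\alpha<\pi/2$ and $r<r'$, we may move the contour in \eqref{subord} to the two rays $\arg\zeta=\pm\alpha$. Put $\zeta=1/(2p\xi)$ on the lower ray. By Stirling's formula for $|B_1|$,
\begin{gather*}
F=\sqrt{T_0/t}\ \re\Big(c_N\int_0^\infty e^{N\Psi}\,\Phi(p\xi rr')\,\frac{d\xi}{\xi^2}\Big),\\
\Psi=-\frac{qT_0}{4t\xi^2}+\frac{1+\log(p\xi)}2-\frac{p\xi(r^2+r'^2)}2 .
\end{gather*}
Here $c_N$ has a nonzero limit, and $\Phi(w)$ is the mean of $e^{Nwx_1}$ over the unit sphere. Let $E(\eta)=\eta-1-\log\eta$, $\eta=\xi r'^2$ and $\sigma=r/r'\le4/15$. The equation defining $\beta$ gives
\begin{equation}\label{RePsi}
\re\Psi=\frac{\re q}4\Big(\log\frac t{T_0}-E\Big(\frac{T_0}{t\xi^2}\Big)\Big)-\re p\,\log r'-m_0\big(E(\eta)+\sigma^2\eta\big).
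\end{equation}
We claim that
\begin{equation}\label{Phi}
|\Phi(p\sigma\eta)|\le C\exp\big(0.84N(E(\eta)+\sigma^2\eta)\big).
\end{equation}
With $n=N/2-1$ we have $\Phi(w)=\Gamma(n+1)(Nw/2)^{-n}I_n(Nw)$. We use the expansion \cite[Chapter 10]{O}
\[
I_n(nw)=\frac{1+O(1/n)}{\sqrt{2\pi n}\,(1+w^2)^{1/4}}\Big(\frac{w\,e^{\sqrt{1+w^2}}}{1+\sqrt{1+w^2}}\Big)^n ,
\]
which is uniform in closed subsectors of $\re w>0$. It yields, for $y\ge0$,
\[
\log|\Phi(py)|\le C+n\int_0^{Ny/2n}\Big(\re\sqrt{1+4p^2y'^2}-1\Big)\frac{dy'}{y'} .
\]
Now $\re\sqrt w\le\rho$ if and only if $\re w\le\rho^2-(\im w)^2/4\rho^2$. Also $\re p^2\le-2.37$ and $(\im p^2)^2\le61$. It follows that $\re\sqrt{1+4p^2y^2}$ is at most $1$ if $y^2\le0.038$, and at most $1+\min\{4y^2,2y\re p\}$ for all $y$. Therefore
\[
\log|\Phi(py)|\le C+N\min\{(1.01y^2-0.038)_+,\ 1.7y\}.
\]
If $\eta\ge6$, then $0.84E(\eta)\ge0.44\eta\ge(1.7\sigma-0.84\sigma^2)\eta$. If $\eta=1+\eta'\le6$, then
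\[
1.01\sigma^2\eta^2-0.038-0.84\sigma^2\eta\le(0.072\eta'^2+0.085\eta'-0.025)_+\le0.84E(\eta).
\]
Indeed $0.84E(\eta)/\eta'^2$ is decreasing, exceeds $0.15$ at $\eta=4$, and exceeds $0.107$ at $\eta=6$. This proves \eqref{Phi}.

Since $m_0>0.849$ and $\frac N4\re q\,\log(t/T_0)\le\Lambda(t-T_0)$, integration in $\eta$ gives \eqref{Fbound}. For bounded complex $S$ we replace \eqref{Phi} by the elementary bound $|\Phi(w)|\le\exp(N\min\{|w|,|w|^2\})$.

For $r=0$, $r'=1$, $t=T_0$, the phase $\Psi$ has a nondegenerate critical point at $\xi=1$. By \eqref{RePsi} this is the only maximum point of $\re\Psi$, and the maximum is $0$. If $\xi-1=O(N^{-1/2})$ and $t-T_0=O(\log N)$, the passage to general $(r,r',t)$ multiplies the integrand by
\[
(1+o(1))\exp\big(\lambda(t-T_0)-pz'-pS/2+p^2S/2\big).
\]
The preceding bounds allow dominated convergence in Laplace's method.

In these computations we have used the spherical mean of the kernel with respect to $dx/|B_1|=e^{z'}dz'$. The kernel $F$ with respect to $dz'$ is the displayed integral multiplied by $e^{z'}$, which turns $-pz'$ into $-qz'$. This gives \eqref{Fbound} and \eqref{Flim} as stated.
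\end{proof}

\section{Solutions of the limit problem \eqref{L}}

Near a sphere of first contact we shall find, as $N\to\infty$, a continuous solution of
\begin{equation}\label{L}\tag{L}
\begin{cases}
U:=z^2-2t+v\ge0,\quad \mu:=Lv\ge0,\quad U\mu=0 & \text{in } \R\times(-1,\infty),\\
v=0 & \text{for } t\le0,
\end{cases}
\end{equation}
where $L=\pd_t+P(\pd_z)$. In view of \eqref{Flim}, the next theorem says that the emitted wave is not zero.

\begin{thm}\label{nonzero}
Let $v$ be a continuous solution of \eqref{L}. Assume that $\|\pd_z^jv\|_m\in L^2_{loc}(dt)$ for $j\le2$ and $m\in\{0,m_0\}$, and that $e^{-qz-\lambda t}\in L^1(\mu)$. Then $\int e^{-qz-\lambda t}d\mu\ne0$.
\end{thm}

The proof is quantitative. For $m\in\{0,m_0\}$ and a comparison function $w$, Plancherel's theorem and $U\mu=0$ give
\begin{equation}\label{comp}
\frac12\frac d{dt}\|v-w\|_m^2+\int(z^2-2t+w)e^{-2\phi_m}d\mu_t\le\omega(m)\|v-w\|_m^2-\langle Lw,v-w\rangle_m .
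\end{equation}
Here $\omega(0)<0$, $\omega(m_0)\le3.455$ and $e^{-2\phi_{m_0}}=|e^{-qz}|$.

For $t\le\frac12$ we compare $v$ with the field of a moving point force. Let
\[
\nu=0.52,\qquad y=z-\nu t,\qquad \rho(t)=4\sqrt2\Big(\frac{t^{1/4}}{\Gamma(5/4)}+\frac{t^{3/4}}{8\Gamma(7/4)}\Big).
\]
Let $v^0$ solve $Lv^0=\rho(t)\delta_{y=0}$ with $v^0(0)=0$. Put $U^0=z^2-2t+v^0$ and $d(t)=U^0(\nu t,t)$.

\begin{lem}\label{approx}
For $0<t\le\frac12$ and $z\in\R$ we have
\[
0.031t^2\le d(t)\le0.042t^2,\qquad U^0\ge\frac{t|y|}{3.2+e^{6.7t}} .
\]
\end{lem}

\begin{proof}
The fundamental solution of $L$ is
\[
G(z,t)=\frac{e^{-z/2}}{2\pi}\int_\R e^{i\xi z-t(\xi^2+1/4)^2}d\xi .
\]
Let $\langle\cdot\rangle$ be the mean with respect to $e^{-\eta^4}d\eta$. The moments of order $2,4,6,8$ are $b$, $\frac14$, $\frac34b$, $\frac5{16}$, where $b=\Gamma(\frac34)/\Gamma(\frac14)=0.33798\ldots$ Put $c_0=\Gamma(\frac54)/\pi$, $X=\frac12t^{1/2}\eta^2+0.3225t$ and $Y=\nu t^{3/4}\eta$. On the line $y=0$ we have $v^0=g*\rho$ and $v^0_z=-\frac12v^0-g_1*\rho$, where the convolution is in time and
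\[
g=c_0t^{-1/4}\langle e^{-X}\cos Y\rangle,\qquad g_1=c_0t^{-1/2}\langle\eta e^{-X}\sin Y\rangle .
\]
With $T_j$ the Taylor polynomial of $e^{-X}$ of degree $j$, we have
\begin{gather*}
T_3-\tfrac12Y^2\le e^{-X}\cos Y\le T_4-\tfrac12(1-X)Y^2+\tfrac1{24}Y^4,\\
1-X-\tfrac16Y^2\le e^{-X}\,\frac{\sin Y}Y\le T_2 .
\end{gather*}
Taking means we find, for $t\le\frac12$,
\begin{align*}
g&=c_0t^{-1/4}\big(1-\tfrac b2t^{1/2}-0.29125t+[0,0.004]t^{3/2}+[0.032,0.066]t^2\big),\\
g_1&=c_0\nu b\,t^{1/4}\big(1-[0.36,0.62]t^{1/2}\big).
\end{align*}
Here and below an interval stands for a quantity lying in it. The convolutions are Beta integrals, and they give
\begin{align*}
g*\rho&=2t-0.2340625t^2-[0.014,0.0165]t^{5/2}+[0.014,0.031]t^3,\\
g_1*\rho&=[0.1955,0.1956]t^{3/2}-[0.031,0.07]t^2 .
\end{align*}
Since $d=\nu^2t^2-2t+g*\rho$, the bounds on $d$ follow. Moreover
\[
t^{-1}U^0_z(\nu t,t)=0.04-[0.1955,0.1956]t^{1/2}+[0.145,0.19]t ,
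\]
so that
\begin{equation}\label{slope}
|U^0_z(\nu t,t)|\le(0.04-0.026t)t .
\end{equation}

Next we estimate $v^0_{zz}$. The Fourier transform of $v^0$ in $y$ is $\hat v=\int_0^t\rho(t-\tau)e^{-\tau\Sigma}d\tau$, where $\Sigma=\xi^4-\xi^2-i(2\xi^3+\nu\xi)$. Thus $|\Sigma|\ge\xi^2(1+\xi^2)$. Let $j=(2t)^{-1/4}\ge1$ and $\xi_0=\frac43j$. The inequality $e^{-a}\le1-a+a^2$, valid for $a\ge-1$, shows that
\[
\int_0^{4/3}\xi^2e^{-\tau(\xi^4-\xi^2)}d\xi\le\tfrac{64}{81}-0.22\tau+0.27\tau^2\le\tfrac{64}{81}\qquad(0\le\tau\le\tfrac12).
\]
By scaling,
\[
\frac1\pi\int_0^{\xi_0}\xi^2|\hat v|\,d\xi\le\frac{64j^3}{81\pi}\int_0^t\rho\le0.561j^{-2}.
\]
For $\xi\ge\xi_0$ we integrate by parts in $\tau$. We use $\rho'\ge0$, $e^{-a}\le(2ea)^{-1/2}$ and $(1+\xi^2)\sqrt{\xi^4-\xi^2}\ge\xi^4$, and obtain
\[
\frac1\pi\int_{\xi_0}^\infty\xi^2|\hat v|\,d\xi\le\frac{\rho(t)}\pi\arctan\frac1{\xi_0}+\frac{\rho'*t^{-1/2}}{3\pi\sqrt{2e}\,\xi_0^3}\le1.169j^{-8/5}+0.21j^{-2}.
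\]
Hence $|v^0_{zz}|\le1.94(2t)^{2/5}$ on $\R$. By Taylor's formula, \eqref{slope} and the inequality of the means,
\[
U^0\ge t|y|\Big(2\sqrt{0.031\big(1-0.97(2t)^{2/5}\big)}-0.04+0.026t\Big).
\]
The bracket is at least $(3.2+e^{6.7t})^{-1}$ on $[0,\frac12]$. Indeed both functions decrease, and the first one at $t+0.01$ exceeds the second one at $t$, for $t=0,0.01,\dots,0.49$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonzero}]
We shall use the values
\begin{equation}\label{ints}
\int_0^{1/2}t\rho\,e^{-14t}dt\le0.0196,\qquad\int_0^{1/2}t\rho\,e^{-7.27t}dt\le0.074 .
\end{equation}
Put $\lambda'=\lambda+\nu q$, so that $qz+\lambda t=qy+\lambda't$, $\re\lambda'>14$ and $|\lambda'|\le48.25$.

\smallskip
\noindent{\it Step 1: the times $t\le\frac12$.} The Laplace transform of $\rho$ at $\lambda'$ is $4\sqrt2\lambda'^{-5/4}(1+\frac18\lambda'^{-1/2})$, which has modulus at least $0.04448$. Also $\int_{1/2}^\infty\rho e^{-14t}dt\le0.00045$. Hence
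\begin{equation}\label{mainterm}
\Big|\int_0^{1/2}\rho\,e^{-\lambda't}dt\Big|\ge0.044 .
\end{equation}

Let $V=v-v^0=U-U^0$. For $w=v^0$ the last term of \eqref{comp}, with its sign, is $\rho\,e^{-2\phi_m}(d-U)$ evaluated at $y=0$. Take $m=m_0$, multiply by $a(t)e^{-\Lambda t}$, and integrate. If $a>0$ and $ae^{-6.7t}$ is nonincreasing, the terms in $\|V\|_{m_0}$ can be dropped, because $\Lambda-2\omega(m_0)>6.7$. We get
\[
\int_{t\le1/2}aU^0|e^{-qz-\lambda t}|\,d\mu+\int_0^{1/2}a\rho\,U(\nu t,t)|e^{-\lambda't}|\,dt\le\int_0^{1/2}a\rho\,d\,e^{-14t}dt .
\]
By truncation $a$ may be unbounded at $0$. The choices $a=(3.2+e^{6.7t})/t$ and $a=1/\rho$, together with Lemma \ref{approx}, give
\begin{align}
\int_{t\le1/2}|y|\,|e^{-qz-\lambda t}|\,d\mu&\le0.042(3.2\cdot0.0196+0.074)\le0.00575,\label{e1}\\
\int_0^{1/2}|V(\nu t,t)e^{-\lambda't}|\,dt&\le2\cdot0.042\cdot2/14^3\le6.13\cdot10^{-5}.\label{e2}
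\end{align}
Since $\rho\le6.79t^{1/4}$, inequality \eqref{comp} with $m=0$ gives
\begin{equation}\label{e3}
\|e^{y/2}V(t)\|_{L^2(\R)}\le0.42\,t^{13/8}.
\end{equation}

Let $k=q+\frac12$ and $k'=(\frac12-k^2)^{1/2}\approx2.38-1.16i$. Then $|k|\le2.591$, $\re k\ge1.199$, $|k+k'|\le3.77$ and $|2kk'(k+k')|\le52$. Set
\[
\varphi(y)=\frac{k'e^{-k|y|}-ke^{-k'|y|}}{k'-k},\qquad\psi=k\varphi+\varphi',\qquad Z=e^{-\lambda't+y/2}\varphi(y).
\]
Since $(k^2-\frac14)^2=(k'^2-\frac14)^2=-\lambda$, the formal adjoint of $L$ satisfies
\[
L^*Z=e^{-\lambda't}\big(2kk'(k+k')\delta_{y=0}+\nu e^{y/2}\psi\big).
\]
We have $\psi=ke^{-k'y}$ for $y>0$, and
\[
|\psi|\le|k|(1+3.77|y|)|e^{-k|y|}|\quad(y<0),\qquad|\varphi|\le(1+|ky|)|e^{-k|y|}| .
\]
Therefore $\|\psi\|_{L^2}\le5.2$, $\|\varphi\|_{L^2}\le2.2$, and $|(e^{ky}\varphi)'|=|e^{ky}\psi|\le2.84$. The last bound implies $|Z-e^{-qz-\lambda t}|\le2.84|y||e^{-qz-\lambda t}|$. By \eqref{e1}, replacing $e^{-qz-\lambda t}$ with $Z$ changes the integral over $\{t\le\frac12\}$ by at most $0.0164$. Furthermore
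\[
\int_{t\le1/2}Z\,d\mu-\int_0^{1/2}\rho\,e^{-\lambda't}dt=\int(ZV)(z,\tfrac12)\,dz+\int_0^{1/2}\langle L^*Z,V\rangle\,dt .
\]
On the right, the Dirac mass contributes at most $0.0032$ by \eqref{e2}, and the other two terms at most $0.002$ together by \eqref{e3}. With \eqref{mainterm} we conclude that
\begin{equation}\label{head}
\Big|\int_{t\le1/2}e^{-qz-\lambda t}d\mu\Big|\ge0.022 .
\end{equation}

\noindent{\it Step 2: the times $t\ge\frac12$.} In this step norms and products are taken with $m=m_0$. Since $v^0(\nu t,t)\le2t$, the energy inequality for $v^0$ and \eqref{ints} give $\|v^0(\frac12)\|^2\le4e^{3.455}\cdot0.074$. Since $d\le0.021t$, inequality \eqref{comp} bounds $\|V(\frac12)\|^2$ by $0.0105$ times the same number. Thus $\|v(\frac12)\|^2\le11.4$.

We now use $w=Be^{-z^2/B}$ with $B=2t+1$, for which $z^2-2t+w\ge1$. Computing Gaussian integrals, we find for $t\ge\frac12$
\begin{gather*}
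\|w\|^2\le8.02\,e^{2.63(t-1/2)},\qquad\|w_t\|\le1.4\|w\|,\qquad\|P(\pd_z)w\|\le4.2\|w\|,\\
\langle z^2-1,w(\tfrac12)\rangle\le3.14 .
\end{gather*}
For the third bound, note that $\|P(\pd_z)w\|^2/\|w\|^2$ is at most the mean of $(\xi^2+0.35^2)^2(\xi^2+1.35^2)^2$ for the centred normal law of variance $1/B\le\frac12$. Since $v(z,\frac12)\ge1-z^2$, we have
\[
\tfrac12\|(v-w)(\tfrac12)\|^2\le5.7+4.01+3.14=12.85 .
\]
We multiply \eqref{comp} by $e^{-\Lambda t}$ and use Young's inequality. This gives
\begin{align*}
\int_{t\ge1/2}|e^{-qz-\lambda t}|\,d\mu&\le12.85\,e^{-\Lambda/2}+\int_{1/2}^\infty\frac{\|Lw\|^2e^{-\Lambda t}}{2\Lambda-4\omega(m_0)}\,dt\\
&\le(12.85+1.7)e^{-\Lambda/2}\le0.016 .
\end{align*}
In view of \eqref{head}, the theorem follows.
\end{proof}

\section{Blow-up and regularity of solutions to problem \eqref{P}}

We first describe the profiles which reproduce themselves. The function
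\[
H(s,\theta)=1-\frac{e^{-s\cos\alpha-\theta\cos2\alpha}}{\sin\alpha}\sin(\alpha+s\sin\alpha+\theta\sin2\alpha)
\]
solves $H_\theta+H_{ss}=0$. We put
\[
H_a(s,\theta)=H(a(s-1),a^2\theta),\qquad a\in J:=\Big[\frac\pi{3\sin\alpha},\frac\pi{\sin\alpha}\Big].
\]
We have $H(0,0)=0$ and $H_s(s,0)=e^{-s\cos\alpha}\sin(s\sin\alpha)/\sin\alpha$. Hence $H_a(\cdot,0)$ is positive on $[0,\infty)\setminus\{1\}$, and at the point $(1,0)$
\[
H_a=\pd_sH_a=0,\qquad\pd_s^2H_a=-\pd_\theta H_a=a^2 .
\]
Since $\alpha<\pi/3$, there is $c_*>0$ such that $H_a(0,0)\ge1+2c_*$ for all $a\in J$.

\begin{lem}\label{phase}
For every complex $b\ne0$ there are $a\in J$ and $\theta_0\in\R$ such that, with $\zeta=e^{-i\alpha}$,
\[
1+\re\big(b\,e^{-\zeta s-\zeta^2\theta}\big)=H(s-a,\theta-\theta_0).
\]
\end{lem}

\begin{proof}
The function $H$ has the form on the left, and $\zeta,\zeta^2$ span $\mathbb C$ over $\R$. So the identity holds for some real $a$ and $\theta_0$. We may add to $(a,\theta_0)$ any integer multiple of the real solution $(a',\theta')$ of $\zeta a'+\zeta^2\theta'=2\pi i$. By \eqref{num}, $|a'|=2\pi|\cos2\alpha|/\sin\alpha$ is less than the length of $J$.
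\end{proof}

Fix $\delta>0$, $K>3$ and $c_1\in(0,\frac13)$ such that, for all $a\in J$,
\begin{align*}
&H_a>0 &&\text{for } s\ge0,\ -2\delta\le\theta<0,\\
&H_a\ge\tfrac12 &&\text{for } s\ge K^2,\ |\theta|\le2\delta,\\
&H_a(s,0)\ge3c_1H_a(0,0) &&\text{for } 0\le s\le\tfrac1{20}.
\end{align*}
Let $\ve>0$ be small, depending only on these choices, and let $I$ be the time interval $\{|\theta|\le\delta\}$.

\begin{dfn}\label{pos}
We say that $U$ is in touchdown position if, for some $R\ge K$ and $a\in J$, it has a splitting $(h,v)$ in $B_R\times I$ such that
\begin{enumerate}
\item[{\rm (a)}] $\|h-H_a\|_{C^4([0,K^2]\times[-\delta,\delta])}\le\ve$, in the variables $(s,\theta)${\rm ;}
\item[{\rm (b)}] $h\ge c_1$ for $K\le r\le R${\rm ;}
\item[{\rm (c)}] $\|v\|_++\|v\|_-\le N^{N/100}$ at $\theta=-\delta$.
\end{enumerate}
\end{dfn}

\begin{thm}\label{step}
Let $N$ be large and let $U$ be in touchdown position. Then there are $M\ge1+c_*$, $\ell\in[cN^{-1/2},CN^{-1/2}]$ and $t_0$ such that $M^{-1}U(\ell x,t_0+\ell^4t)$ is in touchdown position. Moreover the interval $I'=t_0+\ell^4I+[-1,0]$ is contained in $I$, and
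\begin{equation}\label{osc}
\operatorname*{osc}_{1/4\le r\le2/3}U(\cdot,t)\ge c\qquad\text{for all } t\in I'.
\end{equation}
\end{thm}

\begin{proof}
It suffices to take a sequence of such solutions with $N\to\infty$ and to prove the assertion along a subsequence, with constants in the statement independent of the sequence. We pass to subsequences without mention. Put $\ell_0=N^{-1/2}$.

\smallskip
\noindent{\it Step 1: earlier contacts are negligible.} For $-\delta\le\theta\le-\delta/4$ we have $h\ge0$, so Lemma \ref{energy} applies with $w=0$, $\gamma=0$ and $m=\pm0.35$. Thus $\|v\|_-$ does not increase. Splitting the integral at $r=N^{1/5}$, we get
\[
\frac d{dt}\|v\|_+^2\le-c\|r^{-2}v\|_+^2\le-cN^{-4/5}\big(\|v\|_+^2-N^{-0.28N}\|v\|_-^2\big).
\]
The elapsed time is of order $N^2$, so $\|v\|_+\le2N^{-0.13N}$ at $\theta=-\delta/2$. We now use the derivative terms in Lemma \ref{energy} and Sobolev's inequality in $z$. They give a time $t_1$, at most one unit later, at which $|v|\le CN^{-0.13N}r^{2-0.15N}$. In particular $|v(t_1)|\le CN^{-0.05N}$ for $r\ge\ell_0$.

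Let $g=e^{-(t-t_1)\mA}(1_{\{r>\ell_0\}}v(t_1))$. By \eqref{Linf}, $g\to0$ uniformly for $t\ge t_1$. For $t\ge t_1+1$ each derivative of $g$ tends to zero faster than any power of $N$, so that $g\to0$ in $C^4$ with respect to $(s,\theta)$. For $t>t_1$ we replace the splitting by $(h+g,v-g)$, keeping the notation. The new $v(t_1)$ is supported in $\overline B_{\ell_0}$, and so $\|v(t_1)\|_-\le2N^{-0.48N}$.

By the implicit function theorem there is a point within $O(\ve)$ of $(s,\theta)=(1,0)$ at which $h=h_s=0$, and $h\ge0$ up to that time. A dilation and a translation in time move this point to $(1,0)$. They change $\|\cdot\|_\pm$ by at most a factor $C^N$, and $h$ remains $O(\ve)$-close to $H_a$. By Lemma \ref{energy} again,
\begin{equation}\label{small}
\|v(t)\|_m\le\ell_0^{(1/2-m)N}\qquad\text{for } m=\pm0.35,\ -1\le t\le0 .
\end{equation}

\noindent{\it Step 2: the new contact.} Let $\eta_N=2h_{ss}(1,0)N^{-2}$, and denote division by $\eta_N$ with a tilde. By \eqref{vars} we have $h_\theta=-h_{ss}+O(N^{-1})$ at $(1,0)$. Hence $\tilde h\to z^2-2t$ locally uniformly, with two derivatives in $z$. Moreover
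\[
\tilde h\ge c\min\{z^2,N^2\}-C(2+t)\qquad\text{in } B_R\times[-1,N].
\]
Let $\chi\ge0$ be a cut-off function equal to $1$ on $[-1,1]$, and let
\[
w=C_1(2+t)\chi\big(z/(C_1\sqrt{2+t})\big).
\]
For $C_1$ large we have $\tilde h+w\ge1$. For each bounded $m$ we also have $\|w\|_m+\|\mL w\|_m\le Ce^{C\sqrt{2+t}}$.

We use the pairs $(m,\gamma)=(\pm0.35,1)$, $(m_1,12)$ and $(m_2,6.75)$, where
\[
m_1=\max\{0.35,\ 0.1+\min\{r,1\}\},\qquad m_2=\max\{0.35,\ 0.99\min\{r,1\}\}.
\]
They satisfy the strict inequality required in Lemma \ref{energy}. For $m_1$ this follows from
\[
12r^4-8(r+0.1)^4+(r+0.1)^2=4r^2(r-0.4)^2-0.12r^2+0.168r+0.0092 .
\]
We round off the corners of $m_1$ and $m_2$ so slightly that this and the strict inequalities below are preserved. Since $\|\cdot\|_{m_i}\le C^N\|\cdot\|_+$, all four norms of $\tilde v(-1)$ tend to zero by \eqref{small}. Lemma \ref{energy}, used with a slightly smaller $\gamma$, gives
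\begin{equation}\label{bound}
\int_{-1}^Ne^{-2\gamma t}\Big(\sum_{j\le2}\|r^{-2}\pd_z^j\tilde v\|_m^2+\int_{B_R}e^{-2\phi_m}d\tilde\mu_t\Big)dt\le C .
\end{equation}
We draw three consequences from \eqref{bound}.

First, $-\phi_{m_1}>0.157N$ on $[0.2,0.7]$ and $-\phi_{m_2}>0.103N$ on $[0.7,0.75]$; by concavity in $z$ it suffices to check the endpoints. For $t\le1.01T_0$ we have $12t<0.156N$ and $6.75t<0.088N$. Thus $v$ is exponentially small in $L^2H^2$ on unit rectangles near this region. By Lemma \ref{local}, $v$ is equicontinuous there, and so it tends to zero uniformly. As $h\ge c$ there, we conclude that
\begin{equation}\label{gap}
U=h+o(1)\quad\text{and}\quad\mu=0\qquad\text{near }\{\tfrac15\le r\le\tfrac34\}\times[0,1.01T_0].
\end{equation}

Second, $-2\phi_{m_2}>0.72|z|$ for $\frac34\le r<1$. We use $m_2$ for $r\le1$ and $m=0.35$ for $r\ge1$. By \eqref{num},
\begin{equation}\label{tight}
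\int_D|e^{-qz-\lambda t}|\,e^{c(|z|+t)}d\tilde\mu\le C,\qquad D=\{\tfrac34\le r<R,\ 0\le t\le1.01T_0\}.
\end{equation}

Third, Lemma \ref{local} applied to $\tilde U$ shows that $\tilde v$ converges locally uniformly in $(z,t)$. The measures $\tilde\mu$ then converge weakly to a measure $\mu^\infty$, and by \eqref{small} the limit solves \eqref{L}. The weights $-0.35$ and $m_2$ give the integrability required in Theorem \ref{nonzero}, because $-0.35<0<m_0<m_2(1)$. With \eqref{tight} we obtain
\begin{equation}\label{ampl}
\int_De^{-qz-\lambda t}d\tilde\mu\to\int e^{-qz-\lambda t}d\mu^\infty\ne0 .
\end{equation}

\noindent{\it Step 3: the wave at the origin.} Let $W$ solve $\mL W=1_D\mu$ in $\R^N$ with $W(0)=0$. By \eqref{gap}, $(h+W,v-W)$ is a splitting in $B_{1/5}\times[0,1.01T_0]$. From \eqref{Fbound} and \eqref{tight} we get
\begin{equation}\label{Wbound}
|W(r,t)|\le Ce^{\Lambda(t-T_1)-cNr^2}\qquad\text{for } r\le\tfrac15 .
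\end{equation}
By \eqref{Flim}, \eqref{tight} and \eqref{ampl}, there is $b\ne0$ such that, locally uniformly,
\[
W\big(\sqrt{S/N},T_1+\tau\big)\to\re\big(b\,e^{\lambda\tau+pqS/2}\big).
\]
All derivatives converge as well. Indeed the functions on the left are holomorphic and locally bounded in $S$, and the equation expresses $\tau$-derivatives through $S$-derivatives. In the same variables $h$ converges in $C^4$ to the constant $M=\lim h(0,0)\ge1+c_*$.

The number $\zeta=-pq/2=\kappa/2p$ has argument $-\alpha$, and $\lambda=-4\zeta^2$. Hence Lemma \ref{phase} gives $a'\in J$ and $\tau_0\in\R$ such that, for
\[
\ell=\Big(\frac{a'}{N|\zeta|}\Big)^{1/2},\qquad t_0=T_1+\tau_0 ,
\]
the function $M^{-1}(h+W)(\ell x,t_0+\ell^4t)$ converges to $H_{a'}$ in $C^4_{loc}$ with respect to $(s,\theta)$. This proves (a) for the rescaled splitting, whose radius is $1/(5\ell)$.

Condition (b) holds on bounded sets because $H_{a'}\ge\frac12$. Outside a large ball it follows from \eqref{Wbound} and from $h\ge2c_1M$ in $B_{1/5}$. The interval $I'$ lies within a bounded distance of $T_1$. So \eqref{osc} follows from \eqref{gap}, since no $H_a(\cdot,0)$ is constant on an interval and $\ve$ is small.

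It remains to check (c). Let $w=C_2\chi(r/(C_2\ell_0))$ with $C_2$ large. By \eqref{Wbound}, $h+W+w\ge0$ in $B_{1/5}$ for $0\le t\le t_0$. For $m=\pm0.35$ we have $\|w\|_m+\|\mL w\|_m\le C^N\ell_0^{(1/2-m)N}$. Lemma \ref{energy} with $\gamma=0$ and \eqref{small} give
\[
\|(v-W)(t)\|_m\le C^N\ell_0^{(1/2-m)N}\qquad\text{for } 0\le t\le t_0 .
\]
The dilation multiplies this norm by $\ell^{-(1/2-m)N}$. The result is at most $C^N$, which proves (c).
\end{proof}

The next lemma starts the iteration.

\begin{lem}\label{start}
For every large $N$ there are a ball $\Omega$ and a radial function $u_0\in C_c^\infty(\Omega)$, $u_0>-1$, such that the solution issuing from $u_0$ at $\theta=-2\delta$ is in touchdown position.
\end{lem}

\begin{proof}
Fix $a\in J$. The map $\zeta\mapsto e^{-\zeta s-\zeta^2\theta}$ is holomorphic from $\{\re\zeta>0\}$ to $C^4_b([0,\infty)\times[-2\delta,2\delta])$. By the Hahn--Banach and identity theorems, $H_a-1$ is a limit in this space of finite real combinations of such functions with $\zeta=k>0$.

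Now $e^{-k|x|^2}$ is the mean of $e^{ix\cdot\xi}$ for a Gaussian vector $\xi$ with $|\xi|^2/N\to2k$ in probability. Hence
\[
e^{-t\mA}e^{-k|x|^2}\to e^{-ks-k^2\theta}\qquad\text{as } N\to\infty ,
\]
uniformly for $s\ge0$ and bounded $\theta\ge0$. On the $x_1$-axis the same is true for all derivatives in $(x_1,\theta)$, and therefore for all derivatives in $(s,\theta)$.

Fix $N$ large, and cut off the corresponding sum of Gaussians far from the origin. We obtain $u_0\in C_c^\infty(\R^N)$ whose free evolution $u^f$, started at $\theta=-2\delta$, has the following properties. The function $1+u^f$ satisfies (a) with $\ve/2$, it is at least $\frac25$ for $r\ge K$, and it is bounded below by a positive constant for $\theta\le-\delta$.

Let $u$ solve the obstacle problem in $B_{R_0}$ with this datum. The norms $\|u\|_2$ and $\|\Delta u\|_2$ do not increase, and $u$ is radial, so $|u|\le C(N,u_0)r^{-(N-1)/2}$. Thus $\mu$ is supported in $B_{R/2}$, for some $R\ge K$ independent of $R_0$. Let $v$ solve $\mL v=\mu$ in $\R^N$ with zero initial datum.

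As $R_0\to\infty$, the function $u-v$ is bounded in $L^2_tH^2_x$, and it solves the linear equation in $B_{R_0}$ with datum $u_0$. By uniqueness in $\R^N$ it converges weakly to $u^f$. The difference $u-v-u^f$, extended by zero to earlier times, solves the linear equation, so the convergence is smooth on compact sets. For large $R_0$, therefore, $h=1+u-v$ satisfies (a) and (b), and it is positive in $B_R$ for $\theta\le-\delta$. Lemma \ref{energy} then gives $v=0$ for $\theta\le-\delta$, and (c) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $N$ large. We start from Lemma \ref{start} and apply Theorem \ref{step} repeatedly. In the initial variables we obtain amplitudes $M_k\ge(1+c_*)^k$, lengths $\ell_k\to0$ with $\ell_k\ge(cN^{-1/2})^k$, and nested closed intervals $I_k'$ shrinking to a time $T_*$. Each $I_k'$ contains $[T_*-\ell_k^4,T_*]$, and by \eqref{osc}
\[
\operatorname*{osc}_{\ell_k/4\le r\le2\ell_k/3}U(\cdot,t)\ge cM_k\qquad\text{for } t\in I_k' .
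\]
Since $U\ge0$, the choice $t=T_*$ proves (i) for small $\gamma_*$. A radial function in $W^{2,\infty}(B_\ell)$ has oscillation at most $\ell^2$ times the supremum of its Hessian. Hence
\[
\int_{T_*-\ell_k^4}^{T_*}\|D^2u\|_{L^\infty(B_{\ell_k})}^2dt\ge c^2M_k^2\to\infty ,
\]
which proves (ii). Finally we move the initial time to $0$, return to the original unit of time, and rescale $\Omega$ to $B_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
By \eqref{ut} and $u\in L^\infty(\R_+;H_0^2(\Omega))$, it suffices to show that for a.e.\ $t$
\[
\|u\|_{W^{2,\infty}(\Omega')}\le CM,\qquad M=\|u\|_{H^2}+\|u_t\|_{H^2}+\|f\|_{C^2}.
\]
In this proof $C$ may depend on $N$. Let $G_1$ and $G_2$ be the fundamental solutions of $-\Delta$ and $\Delta^2$, so that $|D^2G_2|\le CG_1$. As $N\le7$, the space $H_0^2$ embeds into $L^\sigma$ for some $\sigma>N/2$. Hence $g=G_2*u_t$ satisfies $\|g\|_{C^2(\overline\Omega)}\le CM$.

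The function $w=u+g$ solves $\Delta^2w=\mu_t$. Thus $\Delta w$ is subharmonic, and we take its upper semicontinuous representative. We claim that $\Delta w\ge\Delta(f+g)$ on $\operatorname{supp}\mu_t$. Near a point where this inequality fails, $u-f$ is nonnegative and strictly superharmonic. It is then locally bounded below by a positive constant, so that $\mu_t=0$ near that point.

Take balls $B\Subset B'\Subset\Omega$. Testing the equation with a cut-off function gives $\mu_t(B')\le CM$. The function $\Delta w+G_1*(1_{B'}\mu_t)$ is harmonic in $B'$ with $L^1$ norm at most $CM$, so it is bounded by $CM$ on $\overline B$. By the claim, $G_1*(1_{\overline B}\mu_t)\le CM$ on the support of $1_{\overline B}\mu_t$. A Newtonian potential which is bounded by a constant on the support of its measure obeys the same bound everywhere \cite[Chapter I]{La}. Hence $|D^2G_2*(1_{\overline B}\mu_t)|\le CM$.

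The difference $w-G_2*(1_{\overline B}\mu_t)$ is biharmonic in $B$, with $L^1$ norm at most $CM$. Interior estimates and a covering of $\Omega'$ finish the proof.
\end{proof}

\end{document}
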